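\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bewend}{\hspace*{2mm}\rule{3mm}{3mm}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\Zb}{\overline{Z}_n}
\newcommand{\vertk}{\stackrel{\mathcal{D}}{\longrightarrow}}

\begin{document}

\begin{center}
{\LARGE\sc The limit null distribution of the Henze--Visagie test
by a change of variable\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{3mm}

{\small
\noindent {\bf Abstract.} We give a short proof of the theorem of Henze and
Visagie on the limit null distribution of their test for multivariate normality,
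in each dimension and for the full range $\gamma>2$ of the weight parameter. The
proof rests on an exact identity, by which a linear change of variable removes
the estimated parameters from the exponents of the underlying process. The
theorem then follows from the central limit theorem in Hilbert spaces and the
continuous mapping theorem, without any Taylor expansion. The same identity
yields the consistency theorem of these authors in a few lines.

\vspace*{2mm}

\noindent {\it Keywords.} Test for multivariate normality; empirical moment
generating function; weighted $L^2$-statistic; continuous mapping theorem

\noindent 2020 AMS classification: 62H15, 62G20, 60B12.
}

\section{Introduction}\label{secintro}

Many tests for multivariate normality are computed from empirically standardized
data, and most of the effort in deriving their limit distributions goes into
controlling the effect of this standardization. The task is particularly
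laborious for tests based on the moment generating function (MGF), since the
estimation error then sits inside an unbounded exponential. This paper shows
that, for the test of Henze and Visagie \cite{HV2020}, the effect can be written
down exactly.

To fix notation, consider i.i.d.\ column vectors $X,X_1,X_2,\ldots$ in $\RR^d$
with a Lebesgue density. The hypothesis $H_0$ states that $X$ has a normal law
$\mathrm{N}_d(\mu,\Sigma)$ for some $\mu$ and some positive definite $\Sigma$.
Put $\overline{X}_n=n^{-1}\sum_{j=1}^n X_j$ and
$S_n=n^{-1}\sum_{j=1}^n(X_j-\overline{X}_n)(X_j-\overline{X}_n)^\top$. We take
$n\ge d+1$, so that $S_n$ is almost surely invertible (see \cite{EP1973}). The
scaled residuals and their empirical MGF are
\[
Y_{n,j}=S_n^{-1/2}(X_j-\overline{X}_n),\qquad
M_n(t)=\frac1n\sum_{j=1}^n \e^{t^\top Y_{n,j}},\quad t\in\RR^d,
\]
where square roots of matrices are symmetric and positive definite. We write
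$\Id$ for the unit matrix, $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for
the spectral norm, and a prime for the gradient. The MGF
$m(t)=\exp(\|t\|^2/2)$ of $\mathrm{N}_d(0,\Id)$ is the only MGF that solves
$m'(t)=t\,m(t)$. Accordingly, the test of \cite{HV2020} rejects $H_0$ if
\[
T_{n,\gamma}=n\int_{\RR^d}\|M_n'(t)-tM_n(t)\|^2\,w_\gamma(t)\,\dd t,
\qquad w_\gamma(t)=\e^{-\gamma\|t\|^2},
\]
is large.

The main result of \cite{HV2020} is that, under $H_0$ and for $\gamma>2$, the
process $\sqrt n\,(M_n'(t)-tM_n(t))$ has a Gaussian limit in a weighted
$L^2$-space. The proof given there expands $\exp(t^\top(Y_{n,j}-X_j))$ to second
order and devotes a separate proposition to each of three resulting terms. These
propositions in turn use extreme value asymptotics for $\max_{j\le n}\|X_j\|$
and an integral estimate from \cite{HJM2019}, as well as a stochastic expansion
of $S_n^{-1/2}$ from \cite{HW1997}. Related MGF statistics are handled by the
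same method in \cite{HK2020} and \cite{HJ2019}, and the survey \cite{EH2020}
presents it as the general approach. A recent univariate treatment via spectral
expansions is \cite{GPT2026}, which deals with characteristic function kernels.
For kernel Stein discrepancies, which are close relatives of $T_{n,\gamma}$,
limit distributions with estimated parameters are derived in \cite{BRB2025} and
\cite{HN2025}. In those papers the kernel is fixed and the estimator enters
through the score function, whereas standardizing the data also changes the
kernel.

Our idea is to transform the argument $t$ instead of expanding the summands. We
write the process as the image, under a random change of variable, of a process
that is \emph{affine} in the sample mean and the sample covariance matrix. The
limit of the latter process is easy to find, and the change of variable
disappears in the limit by continuity.

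The ingredients have classical roots. Reading standardization as a random
rescaling of the argument of an empirical transform goes back at least to the
work of Murota and Takeuchi \cite{MT1981} and Cs\"org\H{o} \cite{Cso1986} on the
studentized empirical characteristic function. Removing such a rescaling by the
continuous mapping theorem is the device of a random change of time, see Section
17 of \cite{Bil1968}. The linearization in Step 2 below is of the type used for
a fixed kernel in \cite{HN2025}, and it leads to the summands found in
\cite{HV2020}. What we add is the identity (\ref{identity}) and its use between
two spaces with different weights.

Section \ref{secnull} states and proves the limit theorem, and Section
\ref{secconsist} applies the identity to consistency. Section \ref{secconcl}
concludes. Two elementary propositions, on continuity and on the covariance
kernel, are proved in Section \ref{secapp}.

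\section{The limit null distribution of $T_{n,\gamma}$}\label{secnull}

For $\beta>0$, let $\HH_\beta$ be the separable Hilbert space of (equivalence
classes of) measurable functions $f:\RR^d\to\RR^d$ for which
$\|f\|_{\HH_\beta}^2:=\langle f,f\rangle_\beta$ is finite, where
\[
\langle f,g\rangle_\beta=\int_{\RR^d} f(t)^\top g(t)\,w_\beta(t)\,\dd t .
\]
Thus $\HH_\gamma$ is the direct sum $\HH$ of \cite{HV2020}, and
$T_{n,\gamma}=\|W_n\|^2_{\HH_\gamma}$ with
\[
W_n(t):=\sqrt n\,\big(M_n'(t)-tM_n(t)\big)
=\frac1{\sqrt n}\sum_{j=1}^n \e^{t^\top Y_{n,j}}(Y_{n,j}-t).
\]
As usual, a centred random element $W$ of $\HH_\beta$ has the covariance kernel
$K$ if
\[
\BE\big[\langle W,f\rangle_\beta\langle W,g\rangle_\beta\big]
=\iint f(s)^\top K(s,t)\,g(t)\,w_\beta(s)w_\beta(t)\,\dd s\,\dd t,
\qquad f,g\in\HH_\beta .
\]
We denote convergence in distribution by $\vertk$. The central limit theorem
(CLT) in a separable Hilbert space (Theorem 2.7 of \cite{Bos2000}) states that,
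for centred i.i.d.\ random elements $G_1,G_2,\ldots$ whose squared norm has
finite expectation, $n^{-1/2}\sum_{j=1}^n G_j$ converges in distribution to a
centred Gaussian element with the covariance of $G_1$.

The following result is Theorem 2.1 of \cite{HV2020}.

\begin{thm}\label{thmmain}
Let $X$ have the law $\mathrm{N}_d(\mu,\Sigma)$ with $\Sigma$ positive definite,
and let $\gamma>2$. Then $W_n\vertk W$ in $\HH_\gamma$, where $W$ is a centred
Gaussian random element with covariance kernel
\begin{equation}\label{kernel}
K(s,t)=\e^{(\|s\|^2+\|t\|^2)/2}
\Big(\e^{s^\top t}\big(ts^\top+\Id\big)-ts^\top-(1+s^\top t)\,\Id\Big).
\end{equation}
\end{thm}

Since the norm is continuous, we obtain the limit law of the test statistic.

\begin{cor}
If $H_0$ holds and $\gamma>2$, then $T_{n,\gamma}\vertk\|W\|^2_{\HH_\gamma}$.
\end{cor}

\noindent {\sc Proof} of Theorem \ref{thmmain}. Fix $\beta$ with
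$2<\beta<\gamma$.

\vspace*{2mm}

\noindent {\bf Step 1: An exact identity.} Put $Z_j=\Sigma^{-1/2}(X_j-\mu)$. Let
$\Zb$ and $C_n=\Sigma^{-1/2}S_n\Sigma^{-1/2}$ be the sample mean and the sample
covariance matrix of $Z_1,\ldots,Z_n$, and let $A_n=S_n^{-1/2}\Sigma^{1/2}$. By
the strong law of large numbers,
\begin{equation}\label{slln}
(A_n,\Zb,C_n)\to(\Id,0,\Id)\quad\text{almost surely}.
\end{equation}
We have $Y_{n,j}=A_n(Z_j-\Zb)$ and $A_nC_nA_n^\top=\Id$. Hence, if
$s=A_n^\top t$, then $t=A_nC_ns$, and
\[
t^\top Y_{n,j}=s^\top(Z_j-\Zb),\qquad Y_{n,j}-t=A_n\big(Z_j-\Zb-C_ns\big).
\]
Inserting these equations into the definition of $W_n$ gives
\begin{equation}\label{identity}
W_n=\Phi(A_n,\Zb,V_n),
\end{equation}
where
\begin{align}
\Phi(A,b,f)(t)&:=\e^{-t^\top Ab}\,A\,f(A^\top t),\label{defphi}\\
V_n(s)&:=\frac1{\sqrt n}\sum_{j=1}^n \e^{s^\top Z_j}\big(Z_j-\Zb-C_ns\big).
\nonumber
\end{align}

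\noindent {\bf Step 2: The limit of $V_n$.} Put
\begin{equation}\label{defg}
h_j(s)=\e^{s^\top Z_j}(Z_j-s),\quad q_j(s)=Z_j+Z_jZ_j^\top s-s,\quad
G_j=h_j-m\,q_j,
\end{equation}
and let $M_n^\circ(s)=n^{-1}\sum_{j=1}^n \e^{s^\top Z_j}$ and
\[
L_n(s):=\sqrt n\,\big(\Zb+(C_n-\Id)s\big)
=\frac1{\sqrt n}\sum_{j=1}^n q_j(s)-\sqrt n\,\Zb\Zb^\top s .
\]
Then $V_n=n^{-1/2}\sum_{j=1}^n h_j-M_n^\circ L_n$, and thus
\begin{equation}\label{decomp}
V_n(s)=\frac1{\sqrt n}\sum_{j=1}^n G_j(s)-\big(M_n^\circ(s)-m(s)\big)L_n(s)
+m(s)\sqrt n\,\Zb\Zb^\top s .
\end{equation}
The last term has $\HH_\beta$-norm at most a constant times
$\sqrt n\,\|\Zb\|^2=O_\PP(n^{-1/2})$. As for the middle term, we have
$\|L_n(s)\|\le\xi_n(1+\|s\|)$, where
$\xi_n=\sqrt n\,(\|\Zb\|+\|C_n-\Id\|_2)=O_\PP(1)$ by the multivariate CLT.
Moreover, $M_n^\circ(s)$ has mean $m(s)$ and variance at most
$n^{-1}\e^{2\|s\|^2}$, so that
\[
\BE\int_{\RR^d}\big(M_n^\circ(s)-m(s)\big)^2(1+\|s\|)^2w_\beta(s)\,\dd s
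\le\frac1n\int_{\RR^d}(1+\|s\|)^2\e^{-(\beta-2)\|s\|^2}\,\dd s .
\]
By Markov's inequality, the norm of the middle term is also $O_\PP(n^{-1/2})$.

According to Proposition \ref{propkernel}, the i.i.d.\ summands $G_j$ are
centred and have the covariance kernel $K$. In particular,
$\BE\|G_1(s)\|^2=\mathrm{tr}\,K(s,s)\le(d+\|s\|^2)\e^{2\|s\|^2}$, whence
$\BE\|G_1\|^2_{\HH_\beta}<\infty$. The CLT and Slutsky's lemma, applied to
(\ref{decomp}), yield $V_n\vertk W$ in $\HH_\beta$, where $W$ is centred
Gaussian with kernel $K$.

\vspace*{2mm}

\noindent {\bf Step 3: Continuous mapping.} By (\ref{slln}) and Step 2,
$(A_n,\Zb,V_n)\vertk(\Id,0,W)$. Proposition \ref{propcont} provides an open
neighbourhood $U$ of $(\Id,0)$ such that $\Phi:U\times\HH_\beta\to\HH_\gamma$ is
continuous. Since $\PP((A_n,\Zb)\in U)\to1$, the continuous mapping theorem and
(\ref{identity}) give
\[
W_n\vertk\Phi(\Id,0,W)=W\quad\text{in }\HH_\gamma .
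\]
Finally, $W$ remains centred Gaussian with kernel $K$ when regarded as an
element of $\HH_\gamma$, because
$\langle W,f\rangle_\gamma=\langle W,fw_\gamma/w_\beta\rangle_\beta$ for
$f\in\HH_\gamma$. \bewend

\section{Consistency}\label{secconsist}

Step 1 makes no use of normality, and it also yields Theorem 3.1 of
\cite{HV2020}. Suppose that $X$ has a Lebesgue density and a finite MGF on
$\RR^d$. Write $\mu$ and $\Sigma$ for its mean and its covariance matrix, and
$M$ for the MGF of $Z_1=\Sigma^{-1/2}(X_1-\mu)$.

\begin{thm}
For each $\gamma>0$, almost surely,
\[
\liminf_{n\to\infty}\frac{T_{n,\gamma}}n
\ge\int_{\RR^d}\|M'(t)-tM(t)\|^2\,w_\gamma(t)\,\dd t .
\]
\end{thm}

\noindent {\sc Proof.} With $s_n=A_n^\top t$, identity (\ref{identity}) reads
\[
\frac{W_n(t)}{\sqrt n}=\e^{-s_n^\top\Zb}A_n
\Big((M_n^\circ)'(s_n)-\big(\Zb+C_ns_n\big)M_n^\circ(s_n)\Big).
\]
Since $\BE\,\e^{r\|Z_1\|}<\infty$ for each $r>0$, the strong law of large
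numbers in the Banach space of continuous functions on a closed ball (see
Chapter 2 of \cite{Bos2000}) shows that, almost surely, $M_n^\circ\to M$ and
$(M_n^\circ)'\to M'$ uniformly on each ball. In view of (\ref{slln}), there is
thus an event of probability one on which $W_n(t)/\sqrt n\to M'(t)-tM(t)$ for
every $t$. Now apply Fatou's lemma. \bewend

\section{Conclusion}\label{secconcl}

Identity (\ref{identity}) separates two effects of standardization. The effect
that alters the limit law is contained in $V_n$, where it is affine in
$(\Zb,C_n)$ and is controlled by a single variance bound. All nonlinear
dependence on the estimators is contained in $\Phi$, which acts on a sequence
that already converges, so that $A_n\to\Id$ and $\Zb\to0$ suffice without any
rate. This is why neither a Taylor remainder, nor the sample maximum, nor an
expansion of $S_n^{-1/2}$ appears. The only cost is the passage from $\gamma$ to
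a smaller parameter $\beta>2$, which is possible for every $\gamma>2$.

\section{Appendix: Technical proofs}\label{secapp}

\begin{prop}\label{propcont}
Let $0<\beta<\gamma$. There is an open neighbourhood $U$ of $(\Id,0)$ in
$\RR^{d\times d}\times\RR^d$ such that {\rm(\ref{defphi})} defines a continuous
map $\Phi:U\times\HH_\beta\to\HH_\gamma$.
\end{prop}

\noindent {\sc Proof.} Choose $\delta\in(\beta,\gamma)$, and let $U$ consist of
all $(A,b)$ with $\det A>1/2$, $\|A\|_2^2<\gamma/\delta$ and $\|b\|<1$. If
$(A,b)\in U$ and $s=A^\top t$, then $\gamma\|t\|^2\ge\delta\|s\|^2$ and
\begin{equation}\label{pointwise}
\|\Phi(A,b,f)(t)\|^2\le\frac\gamma\delta\,\e^{2\|s\|}\,\|f(s)\|^2 .
\end{equation}
The substitution $s=A^\top t$ therefore gives
\begin{equation}\label{bound}
\|\Phi(A,b,f)\|^2_{\HH_\gamma}
\le\frac{2\gamma}\delta\int_{\RR^d}\|f(s)\|^2\,\e^{2\|s\|-\delta\|s\|^2}\,\dd s
\le c^2\,\|f\|^2_{\HH_\beta},
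\end{equation}
where $c^2=(2\gamma/\delta)\,\e^{1/(\delta-\beta)}$.

Now let $(A_k,b_k,f_k)\to(A,b,f)$ in $U\times\HH_\beta$, and let
$g:\RR^d\to\RR^d$ be continuous with compact support. The functions
$\Phi(A_k,b_k,g)$ converge pointwise to $\Phi(A,b,g)$, and they are uniformly
bounded by (\ref{pointwise}). Hence they converge in $\HH_\gamma$. Since $\Phi$
is linear in its last argument, (\ref{bound}) implies
\[
\limsup_{k\to\infty}\|\Phi(A_k,b_k,f_k)-\Phi(A,b,f)\|_{\HH_\gamma}
\le2c\,\|f-g\|_{\HH_\beta}.
\]
Such functions $g$ are dense in $\HH_\beta$, so the left-hand side is zero.
\bewend

\begin{prop}\label{propkernel}
If $Z_1$ has the law $\mathrm{N}_d(0,\Id)$, then $G_1$ from {\rm(\ref{defg})}
satisfies $\BE\,G_1(s)=0$ and $\BE[G_1(s)G_1(t)^\top]=K(s,t)$, with $K$ as in
{\rm(\ref{kernel})}.
\end{prop}

\noindent {\sc Proof.} We drop the index $1$. Completing the square in the
normal density shows that
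$\BE[\e^{u^\top Z}\varphi(Z)]=m(u)\,\BE\,\varphi(Z+u)$ for each polynomial
$\varphi$. Hence $\BE\,h(s)=0$, and clearly $\BE\,q(s)=0$. Put
$Q(s,t)=ts^\top+(1+s^\top t)\Id$, and note that $q(t)=(1+t^\top Z)Z-t$. Since
the odd moments of $Z$ vanish and
$\BE[(s^\top Z)(t^\top Z)ZZ^\top]=s^\top t\,\Id+st^\top+ts^\top$, we obtain
\begin{align*}
\BE\big[h(s)h(t)^\top\big]&=m(s+t)\,\BE\big[(Z+t)(Z+s)^\top\big]
=m(s+t)\big(ts^\top+\Id\big),\\
\BE\big[h(s)q(t)^\top\big]&=m(s)\,\BE\big[(1+s^\top t+t^\top Z)\,Z(Z+s)^\top\big]
=m(s)\,Q(s,t),\\
\BE\big[q(s)q(t)^\top\big]&=\BE\big[(1+s^\top Z)(1+t^\top Z)ZZ^\top\big]-st^\top
=Q(s,t).
\end{align*}
As $Q(t,s)^\top=Q(s,t)$, the second line also gives
$\BE[q(s)h(t)^\top]=m(t)Q(s,t)$. Consequently,
\[
\BE\big[G(s)G(t)^\top\big]=m(s+t)\big(ts^\top+\Id\big)-m(s)m(t)\,Q(s,t),
\]
which equals $K(s,t)$ because $m(s+t)=m(s)m(t)\,\e^{s^\top t}$. \bewend

\end{document}
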